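# The Optimal Load of Decentralized Coded Caching with Linear Placement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In decentralized coded caching, $K$ users fill caches of size $M$ from a library of $N$ files, independently of one another. Each user then requests a file, and a server answers with one broadcast. We show that the lack of coordination costs nothing relative to the standard centralized scheme: for all $N,K,M$, independently drawn linear caches achieve the optimal load of centralized uncoded placement. We also prove a converse for linear caches and arbitrary broadcasts. If $N\ge K$, $t=KM/N$ is an integer, and each file is coded separately, then the optimal load is $(K-t)/(t+1)$, with or without coordination. As $N\to\infty$, the same load is optimal among all linear placements, including those that code across files.

## 1 Introduction

Coded caching uses content stored at the users to make one broadcast useful to several of them. With $t=KM/N$ an integer, the centralized scheme of Maddah-Ali and Niesen [2] has load $(K-t)/(t+1)$. It gives each of the $K$ users a different role, so it must know in advance who they are. The decentralized problem [3] removes this assumption by requiring the caches to be drawn independently from one distribution.

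For uncoded caches both problems are solved [4, 5], and decentralization has a price. For example, with four users, $N\ge4$ and $M=N/2$, the load rises from $2/3$ to $15/16$. Erasure coding reduces this gap [7, 8]. The closest earlier result is that of Reisizadeh, Maddah-Ali and Mohajer [9], who close the gap for three users by caching subspaces. To our knowledge, the question has remained open for general $K$. A similar question arises in the hotplug model [10], where the active users are an unknown subset of a larger population.

Our main result closes the gap for every $K$, and shows that at integer $t$ with $N\ge K$ no separate linear coding of the files does better. The converse applies to centralized placement as well. Earlier converses are tight for uncoded caches [4, 5]. For unrestricted caches they are tight within a factor of about 2, and exactly in special cases such as $K\le5$ with $N\to\infty$ [6]. For linear caches and integer $t$, we determine the limit as $N\to\infty$ for every $K$.

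The scheme rests on the key idea of Sun and Jafar's private computation scheme [1]. If symbols are indexed by subsets and added with alternating signs, then linear dependencies make a predictable number of the sums redundant, whatever the coefficients are. Wan et al. [11] used such sums in the broadcast, to handle dependent requests. We use them in the placement, where the users are the dependent objects. Every potential user is a linear combination of $K$ virtual users, and any $K$ independent combinations can take over the $K$ roles. Related uses of alternating forms appear in regenerating codes [12, 13]. The converse needs different tools, namely a filtration of Harder–Narasimhan type [14] and a discrete Brascamp–Lieb inequality (cf. [15]). We prove the versions that we use.

*Notation:* $[a:b]=\{a,\dots,b\}$, and $\binom ab=0$ if $b>a$. The unit vectors are $e_1,e_2,\dots$. For an index set $S$, $v_S$ lists the vectors $v_i$, $i\in S$, in increasing order of $i$. Entropies are in $q$-ary units.

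## 2 Problem Statement and Definitions

The files $W_1,\dots,W_N$ are independent, and each consists of $L$ i.i.d. uniform symbols of $\mathbb F_q$. Let $\Omega$ be the $NL$-dimensional space of linear combinations of these symbols. We identify a subspace $A\subseteq\Omega$ with the random variable formed by its values, so $H(A)=\dim A$ and $\Omega=W_1\oplus\cdots\oplus W_N$.

A *linear placement* gives User $k\in[1:K]$ a subspace $Z_k$ with $\dim Z_k\le ML$. Call a subspace $A$ *separate* if $A=\bigoplus_n(A\cap W_n)$. A placement is separate if every $Z_k$ is. Uncoded placements are a special case. Throughout,
$$t=KM/N\in[0,K],\qquad f(x)=\frac{K-x}{x+1}.$$

User $k$ requests file $\theta_k$. Given $\theta=(\theta_1,\dots,\theta_K)$, the server broadcasts $X_\theta$, an arbitrary function of the files with at most $RL$ symbols, such that
$$\text{[Correctness]}\qquad H(W_{\theta_k}\mid X_\theta,Z_k)=0\quad\text{for all }k.\tag{1}$$
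As usual, the requests and the descriptions of the caches are known to everyone at delivery time. The *load* of the placement is the least $R$ that suffices for every $\theta$.

The optimal centralized load $R_{\rm cen}$ is the infimum of the load over $L$ and all placements. In a *decentralized* placement the subspaces $Z_1,\dots,Z_K$ are i.i.d. and independent of the files. Their distribution may depend on $N,M,L$ and on the number $K$ of active users. The optimal decentralized load $R_{\rm dec}$ is the infimum of the expected load. Superscripts "sep" and "lin" indicate the class of placements. In each class, $R_{\rm cen}\le R_{\rm dec}$.

## 3 Optimal Load of Decentralized Coded Caching

**Theorem 1.** *For all $N,K$ and every integer $t\in[0:K]$,*
$$R^{\rm sep}_{\rm dec}\le\frac{\binom K{t+1}-\binom{K-\min(N,K)}{t+1}}{\binom Kt}.\tag{2}$$
*If $N\ge K$, this is optimal, and*
$$R^{\rm sep}_{\rm dec}=R^{\rm sep}_{\rm cen}=\frac{K-t}{t+1}.\tag{3}$$

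Splitting each file between two values of $t$ achieves the lower convex envelope of (2). This envelope is the optimal worst-case load of centralized uncoded placement [5]. So that entire tradeoff is achievable without coordination.

Coding across files can help when the library is small [2]. The next theorem shows that at integer $t$ any such linear gain disappears as the library grows.

**Theorem 2.** *For all $N,K$ and every integer $t\in[0:K]$,*
$$\frac{K-t}{t+1}-\frac{165K^3}{N^{1/5}}\le R^{\rm lin}_{\rm cen}\le R^{\rm lin}_{\rm dec}\le\frac{K-t}{t+1}.$$

Both upper bounds follow from (2), which is proved in Sections 4 and 5. The lower bounds are proved in Section 6, and they hold for non-integer $t$ as well.

## 4 The Achievable Scheme

By grouping symbols we work over an extension field $\mathbb F$ of large size $Q$. Maps that are linear over $\mathbb F$ are also linear over $\mathbb F_q$. Each file has $\binom Kt$ symbols of $\mathbb F$. Longer files are cut into blocks that are all treated identically, which makes the descriptions of the caches negligible in size.

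**Example A.** Let $K=4$, $t=2$ and $N\ge4$. A file has six symbols $a_{ij}$, $1\le i<j\le4$. A user draws $x\in\mathbb F^4$ and forms
$$\begin{aligned}
z_1&=-x_2a_{12}-x_3a_{13}-x_4a_{14},&\qquad z_2&=x_1a_{12}-x_3a_{23}-x_4a_{24},\\
z_3&=x_1a_{13}+x_2a_{23}-x_4a_{34},& z_4&=x_1a_{14}+x_2a_{24}+x_3a_{34}.
\end{aligned}$$
Because of the signs, $\sum_jx_jz_j=0$. The user therefore stores only three symbols, which is half of the file. It treats every file this way, with the same $x$.

### 4.1 Index Assignment

Label the symbols of every file by the $t$-subsets $S\subseteq[1:K]$. There is a unique alternating $t$-linear form on $\mathbb F^K$ whose value at $e_S$ is the symbol of $W_n$ labelled $S$. We write it as $W_n(x_1,\dots,x_t)$. Here "alternating" means that the form vanishes when two arguments are equal, and hence changes sign when two are swapped. Such a form is determined by its values on the $t$-subsets of any basis.

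### 4.2 Sign Assignment

**Placement.** Each user independently draws a uniform vector $v\in\mathbb F^K$. For a set $T$ of size $t-1$, consider the signed sum
$$W_n(v,e_T)=\sum_{i\notin T}(-1)^{|\{j\in T:\,j<i\}|}\,v(i)\,W_n(e_{T\cup\{i\}}).\tag{4}$$
Let $p$ be the first index with $v(p)\ne0$. The user stores (4) for every $n$ and every $T$ with $p\notin T$. If $t=0$ or $v=0$, it stores nothing. The placement is separate and decentralized. It stores at most a fraction $\binom{K-1}{t-1}/\binom Kt=M/N$ of each file.

**Delivery.** Let $v_1,\dots,v_K$ be the users' vectors. If they are dependent, the server sends the requested files in full. Otherwise, for each set $S=\{k_0<\cdots<k_t\}$ of users, it forms
$$X[S]=\sum_{l=0}^t(-1)^l\,W_{\theta_{k_l}}(v_{S\setminus\{k_l\}}).\tag{5}$$
It broadcasts a basis of the span of these sums.

## 5 Proof of Correctness and Load

### 5.1 Example A

Users with vectors $x$ and $y$ can both compute
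$$\sum_jy_jz_j=\sum_{i<j}(x_iy_j-x_jy_i)a_{ij}.$$
So any two users share a symbol, although they never coordinated. Write $a[kl]$ for the symbol shared by Users $k<l$. If the four vectors are independent, these six symbols determine the file. When the users request $a,b,c,d$, the sums (5) are
$$\begin{gathered}a[23]-b[13]+c[12],\qquad a[24]-b[14]+d[12],\\ a[34]-c[14]+d[13],\qquad b[34]-c[24]+d[23].\end{gathered}$$
Each user obtains its three missing symbols, and the load is $4/6=2/3$.

### 5.2 Arbitrary $N,K,t$

**Lemma 1.** *(a) For $t\ge1$, a user with vector $v$ can compute $W_n(v,x_2,\dots,x_t)$ for all $n$ and all $x_2,\dots,x_t$.*

*(b) If $v_1,\dots,v_K$ are independent and $s$ distinct files are requested, the sums (5) span at most $\binom K{t+1}-\binom{K-s}{t+1}$ dimensions.*

Part (b) is the redundancy count of [1, 5, 11]. We include a short proof.

*Proof.* (a) The case $v=0$ is trivial. Otherwise $v$ and the $e_i$, $i\neq p$, form a basis. The alternating form $W_n(v,\cdot,\dots,\cdot)$ vanishes on the subsets of this basis that contain $v$. Its values on the other subsets are stored.

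(b) For $c\in\mathbb F^N$ put $W^c=\sum_nc(n)W_n$. Define the linear map $\rho:\mathbb F^K\to\mathbb F^N$ by $\rho(v_k)=e_{\theta_k}$. It has rank $s$. The form
$$Y(x_0,\dots,x_t)=\sum_{l=0}^t(-1)^l\,W^{\rho(x_l)}(x_0,\dots,x_{l-1},x_{l+1},\dots,x_t)$$
is multilinear. If two adjacent arguments are equal, their two terms cancel and all other terms vanish. Hence $Y$ is alternating. Also $X[S]=Y(v_S)$.

Choose a basis of $\mathbb F^K$ with $K-s$ vectors in $\ker\rho$. The values of $Y$ on the $(t+1)$-subsets of this basis determine $Y$ linearly. The $\binom{M'}{t+1}$ values on subsets of $\ker\rho$, where $M'=K-s$, are zero. ∎

Suppose the vectors are independent. By (a), User $k$ knows $W_n(v_T)$ for every $n$ and every $t$-set $T$ containing $k$. If $k\notin T$, it knows every term of $X[T\cup\{k\}]$ except $\pm W_{\theta_k}(v_T)$, and so recovers that term. It then knows $W_{\theta_k}$ on all $t$-subsets of a basis, which determines the file. By (b), the load is at most the right side of (2).

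The vectors are dependent with probability at most $\sum_{i=0}^{K-1}Q^{i-K}<1/(Q-1)$. This event adds at most $K/(Q-1)$ to the expected load. Letting $Q\to\infty$ proves (2).

## 6 Proof of Optimality

Fix a linear placement with load $R$. For a subspace $A$, put
$$w(A)=\sum_{k=1}^K\dim(Z_k\cap A).$$
For a given $\theta$, put $C_k=Z_k+W_{\theta_k}$.

### 6.1 A Special Case of Example A

Suppose that the placement is separate, that each user stores half of each file, and that $w(D)\le2\dim D$ for every subspace $D$ of a file. Suppose also that the requests are distinct and the broadcast is a subspace $G$. Decoding requires $\dim(G\cap C_k)\ge L/2$.

Let $G_n$ be the projection of $G\cap(W_1+\cdots+W_n)$ on $W_n$, so that $\sum_n\dim G_n=\dim G$. For $n\ne\theta_k$, the $W_n$-component of any vector of $C_k$ lies in $Z_k$. Therefore
$$\dim(G\cap C_k)\le\dim G_{\theta_k}+\sum_n\dim(G_n\cap Z_k).$$
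Summing over the four users gives $2L\le3\dim G$, that is, $R\ge2/3$.

The general proof must allow non-linear broadcasts, parts of the library that are cached more often than others, and coding across files. We treat these in turn.

### 6.2 Arbitrary Broadcasts

Fix $\theta$ and let $h(A)=I(X_\theta;A)=\dim A-H(A\mid X_\theta)$. Then $h(\Omega)\le RL$, and
$$0\le h(B)-h(A)\le\dim B-\dim A\qquad\text{for }A\subseteq B.\tag{6}$$
Entropy is submodular, so $h$ is supermodular:
$$h(A)+h(B)\le h(A+B)+h(A\cap B).\tag{7}$$
The function $w$ is supermodular too, because $(Z_k\cap A)+(Z_k\cap B)\subseteq Z_k\cap(A+B)$.

A *step* $[A,B]$ is a pair of subspaces $A\subseteq B$. The *trace* of a subspace $C$ on it is
$$C[A,B]=A+(C\cap B)=(A+C)\cap B.$$
Its dimension is given by
$$\dim C[A,B]-\dim A=\dim(C\cap B)-\dim(C\cap A).\tag{8}$$
The step has *density at most $\sigma$* if $w(D)-w(A)\le\sigma(\dim D-\dim A)$ whenever $A\subseteq D\subseteq B$.

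**Lemma 2.** *(a) If $D_0\subseteq\cdots\subseteq D_J$ and $D_0\subseteq C\subseteq D_J$, then*
$$h(C)-h(D_0)\le\sum_{j=1}^J\big(h(C[D_{j-1},D_j])-h(D_{j-1})\big).$$
*(b) If $[A,B]$ has density at most $\sigma$, then*
$$\sum_k\big(h(Z_k[A,B])-h(A)\big)\le\sigma\big(h(B)-h(A)\big).$$

*Proof.* (a) Apply (7) to $C\cap D_j$ and $D_{j-1}$. It shows that the $j$th summand is at least $h(C\cap D_j)-h(C\cap D_{j-1})$. These differences telescope.

(b) Build a chain $A=D_0\subsetneq\cdots\subsetneq D_J=B$ by choosing each $D_j\subseteq B$ to maximize
$$\lambda_j=\frac{h(D_j)-h(D_{j-1})}{\dim D_j-\dim D_{j-1}}.$$
Choosing $D_{j+1}$ in place of $D_j$ would give a weighted mean of $\lambda_j$ and $\lambda_{j+1}$. Hence $\lambda_1\ge\cdots\ge\lambda_J\ge\lambda_{J+1}:=0$.

Apply (a) to $Z_k[A,B]$, which has the same traces as $Z_k$ on this chain. By the maximality of $\lambda_j$ and (8), the left side of (b) is at most
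$$\begin{aligned}\sum_j\lambda_j\big(w(D_j)-w(D_{j-1})\big)&=\sum_j(\lambda_j-\lambda_{j+1})\big(w(D_j)-w(A)\big)\\&\le\sigma\sum_j(\lambda_j-\lambda_{j+1})(\dim D_j-\dim A)\\&=\sigma\big(h(B)-h(A)\big).\qquad∎\end{aligned}$$

### 6.3 Dividing the Library into Layers

For real $\sigma$, the function $c_\sigma(B)=\sigma\dim B-w(B)$ is submodular. Its minimizers among the subspaces containing a given $U$ are therefore closed under intersection. Let $\mathrm{cl}_\sigma(U)$ be the smallest one. By definition, $\mathrm{cl}_\sigma(\mathrm{cl}_\sigma(U))=\mathrm{cl}_\sigma(U)$, and every step starting at $\mathrm{cl}_\sigma(U)$ has density at most $\sigma$.

**Lemma 3.** *If $U\subseteq U'$ and $\sigma\ge\sigma'$, then $\mathrm{cl}_\sigma(U)\subseteq\mathrm{cl}_{\sigma'}(U')$.*

*Proof.* Call the two subspaces $B$ and $B'$. Then
$$c_\sigma(B)-c_\sigma(B\cap B')\ge c_\sigma(B+B')-c_\sigma(B')\ge c_{\sigma'}(B+B')-c_{\sigma'}(B')\ge0.$$
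So $B\cap B'$, which contains $U$, is also a minimizer. Hence $B\subseteq B'$. ∎

Fix an integer $m\ge1$ and a subspace $U$ that does not depend on $\theta$. Define
$$\delta=K/m,\qquad\sigma_i=K-i\delta,\qquad A_i=\mathrm{cl}_{\sigma_i}(U),\qquad i\in[0:m+1].$$
Under inclusion, $c_K$ is nondecreasing and $c_{-\delta}$ is strictly decreasing. Together with Lemma 3, this gives
$$U=A_0\subseteq A_1\subseteq\cdots\subseteq A_{m+1}=\Omega.$$
We call $[A_{i-1},A_i]$ *Layer $i$*. Put $a_i=\dim A_i-\dim A_{i-1}$ and $w_i=w(A_i)-w(A_{i-1})$. Since $c_{\sigma_i}(A_i)\le c_{\sigma_i}(A_{i-1})$,
$$\max(\sigma_i,0)\,a_i\le w_i\le Ka_i.\tag{9}$$

For a given $\theta$, the *excess* of User $k$ on a step $[A,B]$ is
$$\dim C_k[A,B]-\dim Z_k[A,B]=H(W_{\theta_k}\mid Z_k,A)-H(W_{\theta_k}\mid Z_k,B).\tag{10}$$
The equality follows from (8) and $H(W_{\theta_k}\mid Z_k,A)=\dim(C_k+A)-\dim(Z_k+A)$. Excess is nonnegative and additive along a chain. Finally, put
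$$\nu_k(A)=\frac1N\sum_{n=1}^NH(W_n\mid Z_k,A).$$
This quantity lies in $[0,L]$ and is nonincreasing in $A$.

**Lemma 4.** *Let $\theta$ be random, with each $\theta_k$ uniform on $[1:N]$. For each value of $\theta$, suppose that every Layer $i$ is subdivided into a chain of steps of density at most $\sigma_i+2\delta$, and that each step is assigned to at most one user. Let $\eta$ be the expected total excess of all users on the steps not assigned to them. Then*
$$R\ge\frac{f(t)}{1+2\delta}-\frac{K(K+1)\dim U}{NL}-\frac\eta L.\tag{11}$$

*Proof.* Fix $\theta$ and $j\in[0:m]$. By (1),
$$H(W_{\theta_k}\mid Z_k,A_j)=h(C_k+A_j)-h(Z_k+A_j)\le h(C_k+A_j)-h(A_j).$$
Bound the right side by Lemma 2(a), using all steps above $A_j$. On these steps, $C_k+A_j$ and $C_k$ have the same traces. Then sum over $k$.

Consider one step $[A,B]$ of Layer $i$. Its assigned user contributes at most $h(B)-h(A)$. By (6), every other user contributes at most $h(Z_k[A,B])-h(A)$ plus its excess. By Lemma 2(b), the step contributes at most $\gamma_i(h(B)-h(A))$ plus these excesses, where
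$$\gamma_i=\sigma_i+1+2\delta.$$
Let $r_i$ be the expectation of $h(A_i)-h(A_{i-1})$ over $\theta$. Averaging gives
$$\sum_k\nu_k(A_j)\le\sum_{i>j}\gamma_ir_i+\eta.$$

The files span $\Omega$, so $N\nu_k(A_j)\ge\dim\Omega-\dim(Z_k+A_j)$. The sum of the right side over $k$ equals $\sum_{i>j}(Ka_i-w_i)$. Therefore
$$\frac1N\sum_{i>j}(Ka_i-w_i)\le\sum_{i>j}\gamma_ir_i+\eta,\qquad j\in[0:m].\tag{12}$$

Multiply (12) by $1/\gamma_1$ for $j=0$, and by $1/\gamma_{j+1}-1/\gamma_j$ for $j\ge1$. These weights are positive. Those with $j<i$ sum to $1/\gamma_i$, and all of them sum to $1/(1+\delta)\le1$. Adding the inequalities and using $\sum_ir_i\le RL$, we obtain
$$RL+\eta\ge\frac1N\sum_i\frac{Ka_i-w_i}{\gamma_i}\ge\frac1{N(1+2\delta)}\sum_{i:\,a_i>0}a_if(w_i/a_i).$$
The last inequality holds because (9) gives $\gamma_i\le(1+2\delta)(w_i/a_i+1)$.

Add the zero term $f(K)\dim U$ to the last sum, so that its weights total $NL$. On $[0,\infty)$ the function $f$ is convex and decreasing, with slope at least $-(K+1)$. Also $\sum_iw_i\le w(\Omega)\le tNL$. By Jensen's inequality the sum is at least
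$$NL\,f\Big(t+\frac{K\dim U}{NL}\Big)\ge NLf(t)-K(K+1)\dim U.$$
This proves (11). ∎

### 6.4 Separate Placements: Proof of Theorem 1

Let the placement be separate and $N\ge K$. Take $U=0$, and let $\theta$ be uniform among the request vectors with distinct entries.

We first show that each $A_i$ is separate. Let $A_{i,n}$ be the projection of $A_i\cap(W_1+\cdots+W_n)$ on $W_n$, and put $A_i'=\bigoplus_nA_{i,n}$. Then $\dim A_i'=\dim A_i$. Because $Z_k$ is separate, the same operation turns $Z_k\cap A_i$ into a subspace of $Z_k\cap A_i'$ of the same dimension. So $w(A_i')\ge w(A_i)$, and $A_i'$ also minimizes $c_{\sigma_i}$. It therefore contains $A_i$, and by dimension equals it.

Subdivide Layer $i$ by adding $A_{i,1},\dots,A_{i,N}$ to $A_{i-1}$ one at a time. A subspace within the $n$th step differs from the start of that step only in its $W_n$-component, which is some $D$ with $A_{i-1,n}\subseteq D\subseteq A_{i,n}$. On separate subspaces, $w$ and $\dim$ are additive over files. Their increments are thus the same as from $A_{i-1}$ to $A_{i-1}+D$. So the step has density at most $\sigma_{i-1}=\sigma_i+\delta$.

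Assign the $n$th step to the user who requests $W_n$, if there is one. For separate $A$, the entropy $H(W_{\theta_k}\mid Z_k,A)$ depends on $A$ only through $A\cap W_{\theta_k}$. By (10), all other users have zero excess on the step, so $\eta=0$.

Lemma 4 gives $R\ge f(t)/(1+2\delta)$. Letting $m\to\infty$ gives $R\ge f(t)$. Together with (2), this proves (3). ∎

### 6.5 Arbitrary Linear Placements: Proof of Theorem 2

Let $\theta_1,\dots,\theta_K$ be i.i.d. uniform. We construct a subdivision for any $U$, and then choose $U$ so that $\eta$ is small.

**The subdivision.** For each layer $i$, let $E_{i,k}$ be a complement of $Z_k\cap A_i$ in $C_k\cap A_i$, chosen to depend on $\theta$ only through $\theta_k$. Its dimension is at most $L$. Set $B_{i,0}=A_{i-1}$, $B_{i,K+1}=A_i$, and
$$B_{i,k}=\mathrm{cl}_{\sigma_i+2\delta}(A_{i-1}+E_{i,1}+\cdots+E_{i,k}),\qquad k\in[1:K].$$
By Lemma 3, these subspaces form a chain from $A_{i-1}$ to $A_i$. Each step starts at a closure with parameter at most $\sigma_i+2\delta$, so it has the required density. Assign $[B_{i,k-1},B_{i,k}]$ to User $k$.

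**The excess.** We have $C_k\cap A_i=(Z_k\cap A_i)+E_{i,k}$ and $E_{i,k}\subseteq B_{i,k}$. So $C_k$ and $Z_k$ have the same trace on $[B_{i,k},A_i]$, and User $k$ has no excess in this layer after its own step.

The subspace $B_{i,k-1}$ is independent of $\theta_k$. By (10), the expected excess of User $k$ in this layer before its own step is $\nu_k(A_{i-1})-\mathbb E\,\nu_k(B_{i,k-1})$. Since $\nu_k$ is nonincreasing,
$$\eta\le\sum_{i=1}^{m+1}\sum_k\big(\nu_k(A_{i-1})-\mathbb E\,\nu_k(B_{i,K})\big).\tag{13}$$

**The size of the assigned steps.** Let $\sigma=\sigma_i+2\delta=\sigma_{i-1}+\delta$, so that $0<\sigma\le(m+1)\delta$. Let $E=\sum_kE_{i,k}$. Use first the minimality of $A_{i-1}$ for $c_{\sigma_{i-1}}$, and then that of $B_{i,K}$ for $c_\sigma$. This gives
$$\begin{aligned}\delta(\dim B_{i,K}-\dim A_{i-1})&\le c_\sigma(B_{i,K})-c_\sigma(A_{i-1})\\&\le c_\sigma(A_{i-1}+E)-c_\sigma(A_{i-1})\le\sigma KL.\end{aligned}$$
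Hence $\dim B_{i,K}-\dim A_{i-1}\le(m+1)KL$.

Form $U_\theta$ by adding to $U$ a complement of $A_{i-1}$ in $B_{i,K}$, for every $i$. Then
$$\dim U_\theta\le\dim U+(m+1)^2KL,\qquad B_{i,K}\subseteq A_{i-1}+U_\theta\subseteq\mathrm{cl}_{\sigma_{i-1}}(U_\theta),\tag{14}$$
where the last inclusion uses Lemma 3.

**The choice of $U$.** Define the potential
$$\Psi(U)=\sum_{i=0}^m\sum_k\nu_k(\mathrm{cl}_{\sigma_i}(U))\in[0,(m+1)KL].$$
By (13) and (14), $\eta\le\Psi(U)-\mathbb E\,\Psi(U_\theta)$.

Start with $U=0$. If $\eta>\delta L$, then some value of $\theta$ has $\Psi(U_\theta)<\Psi(U)-\delta L$. Replace $U$ by that fixed subspace and repeat the construction. There can be at most $(m+1)K/\delta=m(m+1)$ replacements. We therefore reach a subspace $U$ with
$$\eta\le\delta L,\qquad\dim U\le(m+1)^4KL.$$

Since $f(t)\le K$, Lemma 4 now gives
$$R\ge f(t)-\frac{(2K+1)K}{m}-\frac{K^2(K+1)(m+1)^4}{N}.$$
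Take $m=\lceil N^{1/5}\rceil$, so that $m+1\le3N^{1/5}$. The two error terms total at most $(3K^2+162K^3)N^{-1/5}\le165K^3N^{-1/5}$. ∎

## 7 Conclusion

Independently drawn caches achieve the tradeoff of centralized uncoded placement for all $N,K,M$. At integer $t$, the load $(K-t)/(t+1)$ is optimal among separate linear placements when $N\ge K$, and among all linear placements as $N\to\infty$.

Two extensions are immediate. First, in the hotplug model [10], give the members of the population the vectors $(1,\alpha,\dots,\alpha^{K-1})$ for distinct $\alpha\in\mathbb F$. Any $K$ of these are independent, so (2) is achieved for every set of $K$ active users, however large the population. Second, Lemma 1(b) uses only the rank of $\rho$. So (2) also holds when the users request linear combinations of the files, as in [11].

Several questions remain. The placement uses the number of active users, though not their identities. The converse does not cover non-linear caches, and the bounds here do not meet in general for non-integer $t$ or $N<K$. Finally, the scheme of [2] for $N=K=2$ and $M=1/2$ codes across files and has load $1=f(1/2)$. This suggests asking whether $R\ge f(t)$ holds for every linear placement with $N\ge K$, with no error term.
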